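\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem*{MainLemma}{The Main Lemma}
\newtheorem*{ReedConjecture}{Reed's Conjecture}
\newtheorem*{TheoremD}{Theorem D}

\theoremstyle{definition}
\newtheorem*{Hitting}{Hitting Set}
\newtheorem*{Common}{Common Neighborhood}
\newtheorem*{SpanDef}{Span}

\theoremstyle{remark}
\newtheorem*{observation}{Observation}

\title{A short proof that an independent set hits all maximum cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rabern's theorem that a graph with $\omega \geq \frac34(\Delta+1)$ has an independent set meeting all of its maximum cliques. The proof consists of one choice of a minimal set and one induction. It needs only that $d(x)+d(y)+2<3\omega$ for each edge $xy$, so it also gives King's sharp version, in which $\omega>\frac23(\Delta+1)$.
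\end{abstract}

\section{Introduction}

\begin{Hitting}
A \emph{hitting set} of a graph $G$ is an independent set $I$ that meets every maximum clique, so that $\omega(G-I)<\omega(G)$. Graphs are finite and simple, and $G$ always has at least one vertex. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$.
\end{Hitting}

The main result of Rabern \cite{Rabern} is that a hitting set exists whenever $\omega\geq\frac34(\Delta+1)$. King \cite{King} weakened the hypothesis to $\omega>\frac23(\Delta+1)$, and the $5$-cycle shows that this inequality has to be strict. Since $|N[v]|\leq\Delta+1$, both results are contained in the following statement, which we prove from first principles.

\begin{MainLemma}
A graph $G$ has a hitting set provided that
\begin{equation}\label{Ore}
|N[x]|+|N[y]|<3\omega(G) \quad\text{for every edge } xy.
\end{equation}
\end{MainLemma}

Rabern's motivation was a conjecture from \cite{Reed}.

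\begin{ReedConjecture}
The bound $\chi\leq\left\lceil\frac{\omega+\Delta+1}{2}\right\rceil$ holds for all graphs.
\end{ReedConjecture}

\begin{observation}
Deleting a maximal hitting set lowers both $\omega$ and $\Delta$ at the cost of one color. So, as noted in \cite{Rabern, King}, a smallest counterexample to the conjecture has no hitting set.
\end{observation}

The earlier proofs that hitting sets exist (see \cite{Rabern, King}, and the extended version of \cite{KingReed} for a full account) have four steps. The first is Hajnal's inequality for families of maximum cliques \cite{Hajnal}. The second is Kostochka's lemma on the components of the intersection graph of these cliques \cite{Kostochka}, which has a short proof in \cite{CranstonRabern}. The third extracts a small totally dominating set from a partitioned graph with no independent transversal. This is done either by growing an alternating sequence of vertices and transversals \cite{Haxell95, ABZ, King}, or by repeatedly passing to an edge-minimal graph and merging two parts \cite{Committees, Dense}. The fourth is a degree count, which yields Haxell's transversal theorem \cite{Haxell95, Haxell01} or King's lopsided extension of it.

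We keep Rabern's plan of finding disjoint sets shared by the maximum cliques and picking one vertex from each. However, a single minimal subset of a clique replaces the first two steps, and a direct induction on a set of available vertices replaces the last two. There is no clique graph, dominating set, alternating sequence or merging of parts, and none of the results just listed is assumed. The ideas that we borrow from their proofs are credited where they are used.

For completeness we also derive Rabern's Theorem D, which he used to recover Reed's bound for line graphs of multigraphs, a result of King, Reed and Vetta \cite{KRV}. His statement has $\frac76$ in place of $\frac54$. The stronger form below is what his argument gives with King's threshold.

\begin{TheoremD}
Suppose that $\chi\leq\max\left\{\left\lceil\frac54\omega\right\rceil,\left\lceil\frac{\omega+\Delta+1}{2}\right\rceil\right\}$ holds for all induced subgraphs of $G$. Then Reed's bound holds for $G$.
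\end{TheoremD}

\section{Proof of The Main Lemma}

The proof rests on two lemmas. The first finds, inside a given maximum clique, a set that lies in all nearby maximum cliques. Its exchange step is the one used to prove Hajnal's inequality (see \cite{Hajnal, Rabern}). A related extremal choice, of a family of cliques, is combined with that inequality by Christofides, Edwards and King \cite{CEK}.

\begin{Common}
For a nonempty set $F\subseteq V(G)$, put $C(F)=\bigcap_{v\in F}N[v]$. Every clique containing $F$ is a subset of $C(F)$.
\end{Common}

\begin{lem}\label{CoreLemma}
Let $G$ satisfy \eqref{Ore} and put $\omega=\omega(G)$. Each maximum clique $Q$ has a nonempty subset $F$ such that
\begin{equation}\label{Large}
|F|+|C(F)|\geq 2\omega
\end{equation}
and every maximum clique meeting $C(F)$ contains $F$.
\end{lem}

\begin{proof}
Take a minimal nonempty $F\subseteq Q$ satisfying \eqref{Large}; the set $Q$ itself is a candidate. Put $C=C(F)$, and let $K$ be a maximum clique containing a vertex $x\in C$. If $K$ were disjoint from $F$, then any $y\in F$ would be adjacent to $x$, with
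\[|N[x]|+|N[y]|\geq(|K|+|F|)+|C|\geq3\omega,\]
contrary to \eqref{Ore}. So $F\cap K\neq\emptyset$.

The set $(F\setminus K)\cup(K\cap C)$ is a clique, so it is no larger than $K$. That is, $|F\setminus K|\leq|K\setminus C|$. Since $C(F\cap K)\supseteq C\cup K$, we get
\[|F\cap K|+|C(F\cap K)|\geq|F|-|F\setminus K|+|C|+|K\setminus C|\geq2\omega.\]
Now the minimality of $F$ gives $F\subseteq K$.
\end{proof}

The second lemma is an augmentation property of independent sets in a partitioned graph. Both of its moves come from Haxell. Minimizing the number of neighbors of a vertex $x$ is part of her original method (see \cite{Haxell95, ABZ, King}). Deleting $N(x)\cup N(y)$ before applying induction is part of her later proof \cite{Committees}, which builds on work with Szab\'o \cite{HaxellSzabo} (see also \cite[Section 7]{Dense}). What we add is the inductive statement, which needs to track only the number of available vertices.

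\begin{SpanDef}
Let $H$ be a graph whose vertices are partitioned into nonempty parts. The \emph{span} $\overline{S}$ of a set $S\subseteq V(H)$ is the union of the parts that meet $S$. The part containing a vertex $y$ is written $\overline{y}$.
\end{SpanDef}

\begin{lem}\label{AugmentLemma}
Suppose that $d(x)+d(y)\leq|\overline{y}|$ for all adjacent vertices $x,y$ of $H$. If $W\subseteq V(H)$ contains an independent set $I$ with $|\overline{I}|<|W|$, then $W$ contains an independent set whose span strictly contains $\overline{I}$.
\end{lem}

\begin{proof}
We use induction on $|W|$, the case $W=\emptyset$ being vacuous. Pick $x\in W\setminus\overline{I}$. We may assume that, among the independent subsets of $W$ with span $\overline{I}$, the set $I$ contains the fewest neighbors of $x$. If it contains none, then $I\cup\{x\}$ is the required set. Otherwise pick $y\in I\cap N(x)$ and put
\[I'=I\setminus\{y\},\qquad W'=I'\cup\bigl(W\setminus(N(x)\cup N(y))\bigr).\]
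The set $W'$ contains fewer neighbors of $x$ than $I$ does, so
\begin{equation}\label{NoSpan}
\text{no independent subset of $W'$ has span $\overline{I}$.}
\end{equation}
In particular $\overline{I'}=\overline{I}\setminus\overline{y}$, and therefore
\[|W'|\geq|W|-d(x)-d(y)>|\overline{I}|-|\overline{y}|=|\overline{I'}|.\]
As $W'\subseteq W\setminus\{y\}$, induction gives an independent set $J\subseteq W'$ with $\overline{J}\supsetneq\overline{I}\setminus\overline{y}$. By \eqref{NoSpan} we have $\overline{J}\neq\overline{I}$, so $J$ meets a part outside $\overline{I}$. Since $y$ has no neighbor in $W'$, the required set is $J\cup\{y\}$.
\end{proof}

\begin{proof}[Proof of The Main Lemma]
Let $Q_1,\ldots,Q_r$ be a maximal family of pairwise disjoint maximum cliques. Take $F_i\subseteq Q_i$ as in Lemma \ref{CoreLemma} and put $C_i=C(F_i)\supseteq Q_i$. Every maximum clique meets some $Q_i$ and hence contains $F_i$. So it is enough to find an independent set meeting each $F_i$.

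Let $H$ be the graph with parts $F_1,\ldots,F_r$ whose edges are the edges of $G$ between different parts. For $j\neq i$ the clique $Q_j$ does not contain $F_i$, so it is disjoint from $C_i$. Thus each $v\in F_i$ has $d_H(v)\leq|N_G[v]|-|C_i|$. If $x\in F_j$ and $y\in F_i$ are adjacent in $H$, then \eqref{Ore} and \eqref{Large} give
\[d_H(x)+d_H(y)<3\omega(G)-|C_j|-|C_i|\leq2\omega(G)-|C_i|\leq|F_i|.\]
We may therefore start from $I=\emptyset$ and apply Lemma \ref{AugmentLemma} with $W=V(H)$ repeatedly, until we have an independent set of $H$ that meets every $F_i$. Keeping one of its vertices in each $F_i$ leaves a set that is independent in $G$.
\end{proof}

\section{Proof of Theorem D}

This deduction is Rabern's \cite{Rabern}, with the constants changed.

\begin{proof}[Proof of Theorem D]
Write $b(G)=\left\lceil\frac{\omega(G)+\Delta(G)+1}{2}\right\rceil$ and use induction on $|V(G)|$. If $\omega(G)\leq\frac23(\Delta(G)+1)$, then $\left\lceil\frac54\omega(G)\right\rceil\leq b(G)$, and the hypothesis already says that $\chi(G)\leq b(G)$.

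Otherwise The Main Lemma supplies a hitting set, which we extend to a maximal independent set $I$. If $I=V(G)$, then $\chi(G)=1=b(G)$. If not, then $\omega(G-I)<\omega(G)$, and $\Delta(G-I)<\Delta(G)$ because each remaining vertex has a neighbor in $I$. The graph $G-I$ inherits the hypothesis, so
\[\chi(G)\leq1+\chi(G-I)\leq1+b(G-I)\leq b(G).\qedhere\]
\end{proof}

\end{document}
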